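\documentclass[aps,preprint,amsmath,amssymb,nofootinbib]{revtex4}
\def\tr{\mathrm{Tr}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\Agg}{{\cal A}_{\gamma\gamma}}
\newcommand{\AZg}{{\cal A}_{Z\gamma}}
\newcommand{\R}{{\cal R}}

\begin{document}

\title{Ultraviolet Complete Technicolor\\ and a Sum Rule for Radiative Higgs Decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
SU(3) Minimal Walking Technicolor (3MWT) reproduces the Higgs diphoton rate
because its composite vector resonances cancel the loop of the chiral leptons
required by anomaly cancellation. We show that this cancellation cannot be
extended to $h\to Z\gamma$. To all orders in the technicolor coupling, a
discrete symmetry fixes the ratio of the two technicolor form factors to
$1/4-\sin^2\theta_W$. We compute the terms that violate the symmetry at one
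loop and obtain a sum rule among measurable Higgs couplings. It holds for
arbitrary resonance couplings and any SU(3) invariant scalar potential. If the
$W$, fermion and diphoton couplings take their Standard Model values, the
$Z\gamma$ width is at least 1.6 times the Standard Model one. For any
technicolor group with the same flavor content the excess amplitude is
quantized, and present data disfavor all but its two lowest values. We
identify the unique minimal set of lepton families for which the excess
vanishes, and construct the corresponding supersymmetric theory, in which both
radiative decays can agree with the Standard Model.
\end{abstract}
\maketitle

\section{Introduction}\label{Intro}

The LHC experiments now probe both radiative decays of the Higgs boson. The
diphoton rate agrees with the Standard Model (SM), and the Run 2 and Run 3 data
have made $h\to Z\gamma$ a quantitative test as well
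\cite{ATLASZg,CMSZg}. Charged particles that owe their mass to electroweak (EW)
symmetry breaking do not decouple from these decays. The two channels can
therefore test a theory whose new states have not been produced directly.

Technicolor (TC) \cite{TC} contains such particles by construction. Models of
the Minimal Walking Technicolor (MWT) type \cite{MWT,Foadi} also need new
chiral leptons to cancel their anomalies. The leptonic loops are calculable,
but the TC contribution is not. It has been modeled by constituent
technifermions \cite{Hapola}, by the same loop times an unknown form factor
\cite{Belyaev}, and by vector resonances \cite{Sketch,Cai,Bunk}, whose loops
can depend on the cutoff.

Antola, Di Chiara and Tuominen \cite{ADT} derived a model of this type, 3MWT,
from the supersymmetric theory of \cite{MSCT}. They sampled a slice of its
parameter space and found a fit to the 2013 Higgs data and to the oblique
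parameters as good as that of the SM. The fit relies on vector resonances
canceling the leptons in $h\to\gamma\gamma$. The $Z\gamma$ channel was not
considered. Since the resonance couplings are free, one might expect that it
can be accommodated too.

In this paper we show that it cannot be brought to its SM value, and we
determine how the model must be changed. There are three results.
\begin{itemize}
\item[1)] The TC contributions to $h\to Z\gamma$ and $h\to\gamma\gamma$ obey an
exact relation, Eq.~\eqref{exact}.
\item[2)] At one loop in the effective theory, the order used in \cite{ADT},
the Higgs couplings obey the inequality \eqref{bound}. It covers the full
space of resonance couplings and contains no strong interaction parameter.
\item[3)] The excess in $Z\gamma$ is fixed by the lepton hypercharges,
Eqs.~\eqref{quant} and \eqref{general}. It is absent in the completion
\eqref{newP}.
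\end{itemize}

Several ingredients have precedents. The correlation of the two decays for
weakly coupled particles is discussed in \cite{CLW}. Chiral leptons without a
strong sector were studied in \cite{Bizot,Barducci}, where a SM-like diphoton
rate obtained by reversing the sign of the amplitude was found to imply an
enhanced $Z\gamma$ rate \cite{Barducci}. A parity selection rule for the
$hZ\gamma$ vertex of a Goldstone Higgs was given in \cite{Azatov}. Our symmetry
argument is a form of Furry's theorem \cite{Furry}, and the number $1/4$ is
that of Weinberg's SU(3) embedding of the EW group \cite{W72}. To our
knowledge, these facts have not been used before to eliminate the strong
dynamics from the Higgs predictions of TC.

Section~\ref{model} summarizes 3MWT. In Section~\ref{strong} we derive the
exact relation, and in Section~\ref{rule} the sum rule. Section~\ref{leptons}
treats other gauge groups and lepton sectors and presents the modified model.
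Section~\ref{exp} contains the comparison with data, and Section~\ref{conc} our
conclusions.

\section{3MWT at the Electroweak Scale}\label{model}

We first recall what we need from \cite{ADT}. The TC sector is an SU(2) gauge
theory with three adjoint left-handed Weyl fermions,
$\eta=(U_L,D_L,U_R^c)^T$, forming a triplet of a global SU(3). On this triplet
\be
Q={\rm diag}(1,0,-1)\ ,\qquad T^3={\rm diag}(\tfrac12,-\tfrac12,0)\ .
\ee
The anomalies are canceled by one lepton doublet of hypercharge $-3/2$ and two
singlets. They form Dirac fermions $N$ and $E$ of charges $-1$ and $-2$.

The composite scalars $M\sim\eta\eta^T$ transform as $M\to uMu^T$, with
\be
M=\begin{pmatrix}\sqrt2\Delta^{++}&\Delta^+&\sigma^0\\
\Delta^+&\sqrt2\Delta^0&\sigma^-\\
\sigma^0&\sigma^-&\sqrt2\delta^{--}\end{pmatrix} .
\ee
Besides the EW gauge and fermion kinetic terms, the effective Lagrangian is
\bea\label{Leff}
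{\cal L}&=&\tfrac12\tr\,|D_\mu M|^2-{\cal V}_0(M)
+\tilde m^2\left(|\sigma^0|^2+|\sigma^-|^2\right)+{\cal L}_{\rm Yuk}
-\tfrac12\tr\,V_{\mu\nu}V^{\mu\nu}+m_A^2\tr\,C_\mu C^\mu\nonumber\\
&&+\,g_{\rm TC}^2\Big\{r_1\tr[C_\mu C^\mu MM^\dagger]
+r_2\tr[C_\mu MC^{\mu T}M^\dagger]
-\frac{r_3}{4}\tr[C_\mu C^\mu]\,\tr[MM^\dagger]\Big\}\ .
\eea
Here $V_\mu$ is the octet of composite vectors and
$C_\mu=V_\mu-\epsilon G_\mu$, where $G_\mu$ is the EW gauge field embedded in
SU(3) and $\epsilon=g/g_{\rm TC}$. The potential ${\cal V}_0$ is SU(3)
invariant. It is quartic in \cite{ADT}, but we leave it arbitrary, assuming
only that CP is conserved. The $\tilde m^2$ term and the Yukawa couplings come
from the exchange of the heavy elementary Higgs doublets. Only the composite
doublet $(\sigma^0,\sigma^-)$ appears in ${\cal L}_{\rm Yuk}$.

We write the real parts of $\sigma^0$ and $\Delta^0$ as $\sigma/\sqrt2$ and
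$\Delta/\sqrt2$. With $v=246$~GeV, the vacuum and the light Higgs are
\be
v_\sigma=v\,c_\rho\ ,\qquad \sqrt2\,v_\Delta=v\,s_\rho\ ,\qquad
h=c_\varphi(\sigma-v_\sigma)-s_\varphi(\Delta-v_\Delta)\ ,
\ee
where $s_x=\sin x$, $c_x=\cos x$ and $t_x=\tan x$. In SM units, the couplings
of $h$ to the fermions and to the $W$ are
\be\label{afaW}
a_f=c_\varphi/c_\rho\ ,\qquad a_W=c_\varphi c_\rho-\sqrt2\,s_\varphi s_\rho\ .
\ee
Throughout we take $a_f,a_W>0$, $s_\rho^2<0.44$, and all new charged particles
heavier than $m_h/2$. The scan of \cite{ADT} had $s_\rho^2\le0.27$ and masses
above 100~GeV.

\section{Technicolor Contribution to the Radiative Decays}\label{strong}

In this section we find a combination of the two amplitudes to which the strong
dynamics does not contribute. Let $s_w$ and $c_w$ refer to the weak mixing
angle. We normalize the on-shell amplitudes through
\be\label{norm}
{\cal L}\supset\frac{\alpha}{8\pi v}\,h\left[\Agg F_{\mu\nu}F^{\mu\nu}
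+\frac{2\AZg}{s_wc_w}F_{\mu\nu}Z^{\mu\nu}\right] ,
\ee
with the overall sign chosen so that the $W$ loop is positive. We define
\be\label{Xdef}
X\equiv\AZg-\left(\tfrac14-s_w^2\right)\Agg\ .
\ee

\subsection{Exact Relation}

Write $T^3=Q/4+P$, with $P={\rm diag}(1,-2,1)/4$. The neutral EW fields couple
to the technifermions through
\be\label{split}
eA_\mu Q+g_ZZ_\mu(T^3-s_w^2Q)=\hat A_\mu Q+g_ZZ_\mu P\ ,\qquad
\hat A_\mu\equiv eA_\mu+g_Z\left(\tfrac14-s_w^2\right)Z_\mu\ ,
\ee
where $g_Z=e/(s_wc_w)$. Now consider
\be
\R=\begin{pmatrix}0&0&1\\0&-1&0\\1&0&0\end{pmatrix} ,\qquad
\R Q\R^\dagger=-Q\ ,\qquad \R P\R^\dagger=P\ .
\ee
Since $\det\R=1$, this is an element of SU(3), and hence an exact symmetry of
the TC dynamics. Under $M\to\R M\R^T$,
\be\label{Ract}
\sigma^0\to\sigma^0\ ,\qquad\Delta^0\to\Delta^0\ ,\qquad
\Delta^{++}\leftrightarrow\delta^{--}\ ,\qquad
\Delta^+\leftrightarrow-\sigma^-\ .
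\ee
Every neutral configuration of $M$ is invariant, whatever the ratio of
$\Delta^0$ to $\sigma^0$. This matters because the $T$ parameter requires
$v_\Delta\ll v_\sigma$, far from the SO(3) symmetric vacuum of the pure TC
theory. The symmetry $\R$ survives in that regime, and $h$ is even for every
$\varphi$.

Let $\Gamma[\sigma^0,\Delta^0,\hat A,Z]$ be the effective action of the TC
theory, including any $\R$ invariant deformation. The EW fields are external,
and $\hat A$ and $Z$ are treated as independent sources for the two currents in
Eq.~\eqref{split}. We assume, as in \cite{ADT}, that the vacuum is
characterized by $\sigma^0$ and $\Delta^0$, so that $\R$ is not spontaneously
broken. The change of variables $\eta\to\R\eta$ gives
\be
\Gamma[\sigma^0,\Delta^0,-\hat A,Z]=\Gamma[\sigma^0,\Delta^0,\hat A,Z]\ .
\ee
Thus $\Gamma$ has vertices $h\hat A\hat A$ and $hZZ$, but no vertex
$h\hat AZ$. The photon occurs only in $\hat A$, so both decays come from the
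single vertex $h\hat A\hat A$. This vertex is transverse because $Q$ is
unbroken. Let $F(q^2)$ be its form factor with one real photon and a second leg
of virtuality $q^2$. Substituting the definition of $\hat A$ and comparing with
Eq.~\eqref{norm}, we obtain
\be\label{exact}
\Agg^{\rm TC}=F(0)\ ,\qquad
\AZg^{\rm TC}=\left(\tfrac14-s_w^2\right)F(m_Z^2)\ .
\ee
No expansion in $g_{\rm TC}$ or in the number of technicolors has been made.

The contribution to $X$ is therefore
\be\label{delta}
\delta=\left(\tfrac14-s_w^2\right)\left[F(m_Z^2)-F(0)\right] .
\ee
It is suppressed twice, by $1/4-s_w^2\simeq0.027$ and by $m_Z^2$ over the
squared mass of the charged composites. Even a 10\% variation of a form factor
as large as the whole SM diphoton amplitude would give only
$|\delta|\simeq0.02$.

\subsection{Scope of the Relation}

Equation~\eqref{exact} covers arbitrary SU(3) invariant resonance sectors,
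including their counterterms and contact operators. It also covers the exchange
of the neutral elementary Higgs fields, which couple to the invariant bilinear
$U_LU_R^c$.

The vectors in Eq.~\eqref{Leff} provide a check. The two singly charged fields
have $T^3=1$ and $T^3=-1/2$. By $\R$ invariance the mass eigenstates $W'$ and
$W''$ are equal-weight mixtures of them, and $h$ does not connect $W'$ with
$W''$. Each thus has $\langle T^3\rangle=1/4$. The doubly charged $\Omega$ has
$T^3=1/2$. In all three cases $\langle T^3\rangle=Q/4$. For heavy resonances,
with $a_i=(v/2)\,\partial\ln m_i^2/\partial h$,
\be\label{FV}
\Agg^V=7\,(a_{W'}+a_{W''}+4a_\Omega)\ ,\qquad
\AZg^V=\left(\tfrac14-s_w^2\right)\Agg^V\ ,
\ee
for all $r_1$, $r_2$ and $r_3$.

The exchange of the charged elementary Higgs fields is not $\R$ invariant. By
Eq.~\eqref{Ract}, the only $\R$ odd term in the composite part of
Eq.~\eqref{Leff} is
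\be\label{odd}
\tfrac12\tilde m^2\left(|\sigma^-|^2-|\Delta^+|^2\right) .
\ee
We cannot neglect it, since it is $\tilde m^2$ that makes $v_\Delta$ small. It
involves only the singly charged scalars, whose loops we compute next.

\section{Sum Rule}\label{rule}

We now evaluate $X$ at one loop in the theory \eqref{Leff}, at leading order in
$\epsilon$. The scalar--vector interactions are quadratic in $C_\mu$, so
composite vectors and scalars do not mix in a background with $C_\mu=0$. The
vector and doubly charged scalar loops are then $\R$ invariant and contribute
only to $\delta$. The remaining loops contain the $W$ and its Goldstone boson,
the top quark, the new leptons, and the physical scalar $H^\pm$:
\be\label{sumrule}
X=a_WX_W+a_fX_t+X_\ell+X_H+\delta\ .
\ee
The light SM fermions are neglected.

\subsection{$W$ Boson and Fermions}

The loop functions are collected in Appendix~\ref{loops}. They give
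\be\label{SMnum}
X_W=4.913\ ,\quad X_t=-0.237\ ,\quad \Agg^{\rm SM}=6.493\ ,\quad
\AZg^{\rm SM}=4.850\ .
\ee
A Dirac lepton of charge $Q$, whose left-handed part has isospin $T^3_L$,
contributes
\be\label{ferm}
\Agg=-\tfrac43a_fQ^2f^\gamma\ ,\qquad
\AZg=-\tfrac43a_fQ\left(\tfrac12T^3_L-s_w^2Q\right)f^Z\ .
\ee
Both form factors $f^\gamma$ and $f^Z$ are at least 1 for $m>m_h/2$, and tend
to 1 for large $m$. Inserting $(Q,T^3_L)=(-1,\tfrac12)$ for $N$ and
$(-2,-\tfrac12)$ for $E$, we find
\be
X_\ell=\tfrac43a_f\Big[\left(\tfrac14+s_w^2\right)f_N^Z
+\left(\tfrac14-s_w^2\right)f_N^\gamma
+\left(4s_w^2-\tfrac12\right)f_E^Z+\left(1-4s_w^2\right)f_E^\gamma\Big] .
\ee
The four coefficients are positive, because $1/8<s_w^2<1/4$, and they add up to
1. Hence
\be\label{Xl}
X_\ell\ge\tfrac43\,a_f
\ee
for all lepton masses, with equality in the heavy limit.

\subsection{Charged Scalar}

One might expect $X_H$ to depend on the details of the potential. In
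Appendix~\ref{scalar} we show that gauge invariance and $\R$ determine all the
relevant couplings in terms of $a_f$, $a_W$, $\rho$ and the masses. With $m_H$
the mass of $H^\pm$, the result is
\be\label{XH}
X_H=X_++\frac{c_\rho^2}{3}\,(a_f-a_W)
\left[1+{\cal O}\!\left(\frac{m_h^2}{m_H^2}\ln\frac{m_H^2}{m_W^2}\right)\right] ,
\qquad X_+\ge0\ .
\ee
The term $X_+$ is given in Eq.~\eqref{Xplus} and falls as $m_h^2/m_H^2$. The
second term vanishes at $a_f=a_W$ for any $m_H$. The breaking \eqref{odd}
therefore has little effect on $X$, even when $\tilde m$ is large.

\subsection{Bound on the Higgs Couplings}

Let $\kappa_\gamma=\Agg/\Agg^{\rm SM}$ and
$\kappa_{Z\gamma}=\AZg/\AZg^{\rm SM}$. Combining Eqs.~\eqref{Xdef},
\eqref{sumrule}, \eqref{SMnum}, \eqref{Xl} and \eqref{XH}, and dropping
$\delta$ and the ${\cal O}$ term in Eq.~\eqref{XH}, we arrive at
\be\label{bound}
\kappa_{Z\gamma}\ \ge\ 0.036\,\kappa_\gamma+1.013\,a_W+0.226\,a_f
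+0.069\,c_\rho^2\,(a_f-a_W)\ .
\ee
The inequality is saturated for heavy $N$, $E$ and $H^\pm$. The resonance
parameters and the potential have disappeared. The relation is homogeneous in
the couplings, so it can be tested without knowing the total Higgs width.

For $a_W=a_f=\kappa_\gamma=1$ it gives
\be
\kappa_{Z\gamma}\ge1.27\ ,\qquad
\Gamma_{Z\gamma}\ge1.62\,\Gamma^{\rm SM}_{Z\gamma}\ .
\ee
Reversing the sign of the diphoton amplitude, $\kappa_\gamma=-1$, only lowers
these numbers to 1.20 and 1.44. At the best fit point of \cite{ADT}, where
$a_W=1.01$, $a_f=0.99$ and $\kappa_\gamma\simeq1.24$, we get
$\kappa_{Z\gamma}\gtrsim1.29$.

More generally, suppose that $a_W$, $a_f$, $|\kappa_\gamma|$ and
$|\kappa_{Z\gamma}|$ all lie within $\varepsilon$ of 1. The total coefficients
of $a_W$ and $a_f$ in Eq.~\eqref{bound} are positive and add up to 1.239. Then
$1.036\,(1+\varepsilon)\ge1.239\,(1-\varepsilon)$, that is
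\be
\varepsilon\ge0.089\ .
\ee
No choice of parameters brings all four couplings closer to the SM than about
9\%.

Unlike Eq.~\eqref{exact}, the bound is perturbative. It receives corrections of
order $\epsilon^2$, which is below $0.03$ in \cite{ADT}. It also receives
two-loop corrections. We estimate those from the lepton Yukawa couplings to be
of relative size $(m_N^2+m_E^2)/(8\pi^2v^2)$, or 4\% for masses of 300~GeV.
Like the fit in \cite{ADT}, the bound loses its accuracy for leptons near
1~TeV. The shift of the tree level relation among $m_W$, $m_Z$ and $s_w$ by
$s_\rho^2$ also counts as a two-loop effect, because $T\simeq0$ requires
$s_\rho^2$ to cancel a one-loop term. Finally, SU(3) breaking operators beyond
the lowest order ones kept in Eq.~\eqref{Leff} are not included if they are
$\R$ odd.

\section{General Lepton Sector}\label{leptons}

In this section we ask which features of 3MWT are responsible for the excess.
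We allow $n$ colorless lepton families. Family $i$ consists of a left-handed
doublet of hypercharge $Y_i$ and the two singlets needed for Dirac masses, with
Higgs coupling $a_f$. Mirror families are included through the sign of $Y_i$.
If the TC sector has $d$ doublets of hypercharge $Y$, the SU(2)$_L^2$U(1)$_Y$
and Witten \cite{Witten} anomalies require
\be\label{anom}
\sum_{i=1}^nY_i=-d\,Y\ ,\qquad n+d\ \ {\rm even}\ .
\ee
The cubic anomaly of a family is $2Y_i^3-(Y_i+\frac12)^3-(Y_i-\frac12)^3=-3Y_i/2$
and the gravitational one vanishes, so they give no further condition.

\subsection{Other Gauge Groups}

Replace the SU(2) TC group by any simple group of dimension $d$, keeping the
three adjoint fermions, so that $Y=1/2$. Sections~\ref{strong} and \ref{rule}
are unchanged except for $X_\ell$. For integer electric charges,
$|Y_i|=k_i+\frac12$ with $k_i=0,1,2,\ldots$

The two members of a family have charges of magnitude $k$ and $k+1$. By
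Eq.~\eqref{ferm} they contribute to $X$, in units of $\frac43a_f$,
\be
k\left[\left(\tfrac14+ks_w^2\right)f^Z+k\left(\tfrac14-s_w^2\right)f^\gamma\right]
\ee
and
\be
(k+1)\left[\left((k+1)s_w^2-\tfrac14\right)f^Z
+(k+1)\left(\tfrac14-s_w^2\right)f^\gamma\right] ,
\ee
respectively. For $k\ge1$ all coefficients are positive, and each expression is
at least $k(k+1)/4$. For $k=0$ the total is
$-(\frac14-s_w^2)(f^Z-f^\gamma)$, which has the form \eqref{delta} and which we
absorb in $\delta$. Therefore
\be\label{quant}
X_\ell\ge\tfrac43\,a_f\,\nu\ ,\qquad
\nu\equiv\sum_i\frac{k_i(k_i+1)}{2}\ \ge\ \frac{d-n}{2}\ ,
\ee
with equality in the first relation for heavy leptons. The last inequality
follows from $\nu\ge\sum_ik_i$ and $\sum_i|Y_i|\ge d/2$. In Eq.~\eqref{bound}
the coefficient $0.226$ becomes $0.275\,\nu-0.049$.

The excess is thus quantized, and 3MWT has $\nu=1$. It vanishes only if every
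$|Y_i|$ equals $1/2$. By Eq.~\eqref{anom} this requires $n\ge d$, and the only
solution with $n=d$ is $Y_i=-1/2$ for all $i$.

\subsection{Other Hypercharges}

The argument extends to a single technidoublet $(U,D)$ of Dirac fermions with
arbitrary $Y$, in a real or pseudoreal representation of dimension $d$. This
includes MWT. We assume that the condensate and $h$ have the flavor structure
$\bar UU+\bar DD$.

In such a theory $U$ and $D$ can be charge conjugated separately. For a
pseudoreal representation the map is $U_L\to U_R^c$, $U_R^c\to-U_L$, which has
unit determinant. For a real one it is $U_L\leftrightarrow U_R^c$. Its
determinant is $-1$, but it is not anomalous, since the index of the Weyl
operator in a real representation is even. The sources of the two vector
currents are
\be
\hat A_{U,D}=eQ_{U,D}A+g_Z\left(\pm\tfrac14-s_w^2Q_{U,D}\right)Z\ ,\qquad
Q_{U,D}=Y\pm\tfrac12\ .
\ee
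The effective action is even in each of them and symmetric under
$U\leftrightarrow D$. The only relevant vertex is therefore
$h(\hat A_U\hat A_U+\hat A_D\hat A_D)$. Equation~\eqref{exact} then holds with
$1/4$ replaced by
\be
\xi=\frac{Q_U-Q_D}{4\,(Q_U^2+Q_D^2)}=\frac{1}{2+8Y^2}\ .
\ee
For $Y=0$ this is the ratio displayed by the resonance contact terms in
Eq.~(3.24) of \cite{Bunk}.

We define $X$ with $\xi$ in place of $1/4$. A heavy lepton family contributes
$-\frac43a_f[\frac14-\xi(2Y_i^2+\frac12)]$. Using Eq.~\eqref{anom} and the
Cauchy--Schwarz inequality,
\be\label{general}
X_\ell=\frac43\,a_f\sum_{i=1}^n\frac{Y_i^2-Y^2}{1+4Y^2}\ \ge\
\frac43\,a_f\,\frac{Y^2}{1+4Y^2}\,\frac{d^2-n^2}{n}\ .
\ee
For $Y\neq0$, canceling the anomalies with fewer lepton doublets than
technidoublets always leaves a positive term that the flavor symmetric dynamics
cannot remove. For MWT with $Y=y/2$ it equals $\frac83a_fy^2/(1+y^2)$. Loops of
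technipions with flavor breaking masses depend on the flavor extension and must
be added separately, as we did for $H^\pm$.

\subsection{A Completion without the Excess}

For $d=3$ the minimal solution with $\nu=0$ consists of three families with the
charges of the SM leptons. We keep the ${\cal N}=4$ sector of \cite{ADT,MSCT},
with adjoint superfields $\Phi_L\sim(2,\frac12)$ and $\Phi_3\sim(1,-1)$ under
SU(2)$_L\times$U(1)$_Y$. We replace its lepton superfields by
$\Lambda_i\sim(2,-\frac12)$, $N_i\sim(1,0)$ and $E_i\sim(1,1)$, and take the
superpotential
\be\label{newP}
{\cal W}={\cal W}_{\rm MSSM}
-\frac{g_{\rm TC}}{\sqrt2}\epsilon^{abc}\Phi_L^a\!\cdot\!\Phi_L^b\Phi_3^c
+y_U\Phi_L^a\!\cdot\!H_u\Phi_3^a
+\sum_{i=1}^3\left(y_N^i\Lambda_i\!\cdot\!H_uN_i
+y_E^i\Lambda_i\!\cdot\!H_dE_i\right) .
\ee
The theory is anomaly free, since the three pairs $(\Lambda_i,E_i)$ are
conjugate to the three pairs $(\Phi_L^a,\Phi_3^a)$ under the EW group.
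Decoupling the superpartners and the Higgs doublets gives Eq.~\eqref{Leff}
again, with the new leptons in ${\cal L}_{\rm Yuk}$. Now $X_\ell=0$, so the one
condition that fixes the diphoton amplitude also fixes $Z\gamma$.

We give an explicit point, treating $S$ and $T$ \cite{PT} with the prescription
of \cite{ADT}. For three degenerate families this reads
\bea
S&=&\frac{3}{4\pi}+\frac{1}{2\pi}\left(1+\ln\frac{m_N^2}{m_E^2}\right) ,\nonumber\\
\alpha T&=&-s_\rho^2+\frac{3}{16\pi^2v^2}\left(m_N^2+m_E^2
-\frac{2m_N^2m_E^2}{m_E^2-m_N^2}\ln\frac{m_E^2}{m_N^2}\right) .
\eea
The values $m_N=100$~GeV, $m_E=350$~GeV and $s_\rho^2=0.0245$ give
$S\simeq T\simeq0$. For the quartic potential of \cite{ADT}, the squared mass
matrix of $(\sigma,\Delta)$ is
\be
\begin{pmatrix}2v_\sigma^2(\lambda+2\lambda')&2v_\sigma v_\Delta(\lambda-2\lambda'')\\
2v_\sigma v_\Delta(\lambda-2\lambda'')&2v_\sigma^2\lambda''+2v_\Delta^2(\lambda+4\lambda')
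\end{pmatrix} .
\ee
Choosing $(\lambda,\lambda',\lambda'')=(0.897,\,0.1,\,20)$ gives
$m_h=125$~GeV and $t_\varphi=-0.220$. The other scalars lie between 1.5 and
1.6~TeV.

The leptons contribute about $-4$ to $\Agg$. For $r_1=r_2=0$ the three charged
vectors share one coefficient $a_R$, and Eq.~\eqref{FV} gives
$\Agg^V=42\,a_R$. We fix $r_3$ by requiring $\kappa_\gamma=1$, which needs
$a_R\simeq0.1$. From Eqs.~\eqref{afaW} and \eqref{sumrule}, and
$a_Z=(c_\varphi c_\rho-2\sqrt2s_\varphi s_\rho)/(1+s_\rho^2)$, we then find
\be\label{point}
a_f=0.99\ ,\quad a_W=1.01\ ,\quad a_Z=1.03\ ,\quad\kappa_\gamma=1\ ,\quad
\kappa_{Z\gamma}=1.01\ .
\ee
Equation~\eqref{bound} forbids such a point in the original model.

This example concerns only the Higgs couplings and the oblique parameters. It
inherits from \cite{ADT} the naive estimate of the TC contributions to $S$ and
$T$, and the need to tune $r_3$ and $v_\Delta$. Direct searches for chiral
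leptons are a separate and severe constraint \cite{Barducci}, which depends on
their decay modes. We have not analyzed them and do not claim that this point
passes them.

\section{Experimental Validation}\label{exp}

We now compare the bound with the measured $Z\gamma$ signal strength. Using
Run 2 and Run 3 data, ATLAS finds $\mu_{Z\gamma}=1.3^{+0.6}_{-0.5}$
\cite{ATLASZg} and CMS finds $\mu_{Z\gamma}=1.10^{+0.52}_{-0.61}$ \cite{CMSZg}.
Our predictions lie above these values, so we average them with their upper
errors, neglecting correlations. This gives $\mu_{Z\gamma}=1.19\pm0.39$.
Table~\ref{tab} shows the smallest predicted signal strength when the other
Higgs rates are SM-like.

\begin{table}[htb]
\begin{tabular}{|c||c|c||c|c|}
\hline
 &\multicolumn{2}{c||}{$\kappa_\gamma=+1$}&\multicolumn{2}{c|}{$\kappa_\gamma=-1$}\\
$\nu$&\ $\mu_{Z\gamma}^{\min}$\ &\ excess\ &\ $\mu_{Z\gamma}^{\min}$\ &\ excess\ \\
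\hline
0, Eq.~\eqref{newP}&1.00&--&0.86&--\\
1, 3MWT&1.63&$1.1\sigma$&1.45&$0.7\sigma$\\
2&2.40&$3.1\sigma$&2.18&$2.5\sigma$\\
3&3.33&$5.5\sigma$&3.07&$4.8\sigma$\\
\hline
\end{tabular}
\caption{Minimal $Z\gamma$ signal strength for $a_W=a_Z=a_f=1$, and its excess
over the average of the measurements in the Gaussian approximation.}
\label{tab}
\end{table}

The $Z\gamma$ data do not yet exclude 3MWT. They do disfavor every lepton
sector with $\nu\ge2$. By Eq.~\eqref{quant}, this includes every model with
$n<d-2$, however its strong dynamics behaves. For example, an SU(3) TC group
needs at least six new lepton doublets.

At the high luminosity LHC, $\kappa_{Z\gamma}$ is expected to be measured to
7\%, and the other main couplings to between 1.6\% and 3.6\% \cite{HL}. The
minimal excess in 3MWT is about four times the projected error on
$\kappa_{Z\gamma}$ for $\kappa_\gamma>0$, and about three times for
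$\kappa_\gamma<0$. The model can thus be tested as a whole, independently of
the resonance masses and of how its leptons decay.

\section{Conclusions}\label{conc}

We have shown that the two radiative Higgs decays of 3MWT depend on the strong
dynamics through a single form factor. One combination of the amplitudes is
therefore calculable. The anomaly canceling leptons contribute at least
$\frac43a_f$ to it, while the symmetry breaking scalar loops are small and are
fixed by the Higgs couplings and the charged scalar mass. The agreement with
the SM found in \cite{ADT} cannot extend to $h\to Z\gamma$. With SM-like
couplings to the $W$ and the fermions and a SM-like diphoton rate, the
$Z\gamma$ width is enhanced by at least 60\%, or by 40\% if the diphoton
amplitude changes sign.

The excess is determined by the way the anomalies are canceled. We computed it
for any TC group with the same flavor content, and obtained the leptonic term
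for MWT with arbitrary hypercharge. Three lepton families with ordinary charges
are the unique minimal choice that removes it for the SU(2) theory. The
resulting ultraviolet complete model can match the SM in both radiative
channels. Whether its leptons can also evade the direct searches remains open.

\appendix

\section{Loop Functions}\label{loops}

The one-loop amplitudes with a single particle in the loop are standard
\cite{Djouadi}. Let $\int$ denote
$\int_0^1dx\,dy\,dz\,\delta(1-x-y-z)$. For a fermion or a scalar of mass $m$
the form factors are
\be
f(q^2)=3\int\frac{1-4yz}{1-(yz\,m_h^2+xz\,q^2)/m^2}\ ,\qquad
f_S(q^2)=24\int\frac{yz}{1-(yz\,m_h^2+xz\,q^2)/m^2}\ .
\ee
The superscripts $\gamma$ and $Z$ stand for $q^2=0$ and $q^2=m_Z^2$. The
numerators are nonnegative and are normalized to unit integral. Moreover
$0\le yz\,m_h^2+xz\,q^2\le z(1-z)m_h^2\le m_h^2/4$. For $m>m_h/2$ the
denominators thus lie in $(0,1]$, which proves $f\ge1$ and $f_S\ge1$.

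For the $W$ loop define $\tau_{h,Z}=4m_W^2/m_{h,Z}^2$,
$D=\tau_h^{-1}-\tau_Z^{-1}$ and $\theta_{h,Z}=\arcsin\tau_{h,Z}^{-1/2}$. Then
\bea
\Agg^W&=&2+3\tau_h+3\tau_h(2-\tau_h)\,\theta_h^2\ ,\nonumber\\
\AZg^W&=&4(3-4s_w^2)I_2+\left[\left(1+\frac{2}{\tau_h}\right)s_w^2
-\left(5+\frac{2}{\tau_h}\right)c_w^2\right]I_1\ ,\\
I_2&=&\frac{\theta_h^2-\theta_Z^2}{2D}\ ,\qquad
I_1=\frac{2I_2-1}{2D}
+\frac{\theta_h\sqrt{\tau_h-1}-\theta_Z\sqrt{\tau_Z-1}}{\tau_ZD^2}\ .\nonumber
\eea
We use $m_h=125.1$, $m_W=80.37$, $m_Z=91.19$ and $m_t=172.5$~GeV, with
$s_w^2=1-m_W^2/m_Z^2=0.2232$. These give $I_1=0.2935$ and $I_2=0.7602$, so that
$\Agg^W=8.328$ and $\AZg^W=5.137$. For the top quark $f^\gamma=1.032$ and
$f^Z=1.061$. Equation~\eqref{ferm}, multiplied by three colors, then gives
$\Agg^t=-1.835$ and $\AZg^t=-0.286$. Equation~\eqref{SMnum} follows. Using
$s_w^2=0.231$ instead changes the step $0.275$ in $\kappa_{Z\gamma}$ to
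$0.278$.

\section{Singly Charged Scalar Loops}\label{scalar}

Let ${\cal M}^2(\sigma,\Delta)$ be the field dependent squared mass matrix of
the doublet and triplet scalars of charge $+1$. In this basis
$T^3={\rm diag}(\frac12,0)$. At the vacuum the eigenvectors are the Goldstone
boson $G=(c_\rho,s_\rho)^T$ and $H=(-s_\rho,c_\rho)^T$, so
\be\label{T3}
T^3_{GG}=\tfrac12c_\rho^2\ ,\qquad T^3_{HH}=\tfrac12s_\rho^2\ ,\qquad
T^3_{GH}=-\tfrac12s_\rho c_\rho\ .
\ee
The cubic couplings to $h$ form the matrix
${\sf g}=\partial{\cal M}^2/\partial h$. We determine it from two identities.

First, the full potential ${\cal V}$ is SU(2)$_L$ invariant. Differentiating
the invariance condition with respect to the charged fields gives, for all
$\sigma$ and $\Delta$,
\be
{\cal M}^2\begin{pmatrix}\sigma\\\sqrt2\Delta\end{pmatrix}
=\begin{pmatrix}\partial_\sigma{\cal V}\\\sqrt2\,\partial_\Delta{\cal V}\end{pmatrix} .
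\ee
Differentiating along $h$ at the vacuum yields
$v\,{\sf g}\,G=(m_h^2-{\cal M}^2)\,w$, where
\be
w=\begin{pmatrix}c_\varphi\\-\sqrt2s_\varphi\end{pmatrix}=a_WG-bH\ ,\qquad
b=c_\varphi s_\rho+\sqrt2s_\varphi c_\rho\ .
\ee
Hence
\be\label{gGH}
v\,{\sf g}_{GG}=a_Wm_h^2\ ,\qquad v\,{\sf g}_{GH}=b\,(m_H^2-m_h^2)\ .
\ee
From Eq.~\eqref{afaW} we also have $b\,s_\rho=c_\rho(a_f-a_W)$.

Second, $\R$ exchanges the two charged fields, up to complex conjugation. Their
diagonal entries in ${\cal M}^2$ therefore differ only by the constant
$\tilde m^2$, and the diagonal entries of ${\sf g}$ are equal. Rotating to the
$(G,H)$ basis gives ${\sf g}_{HH}={\sf g}_{GG}-2t_{2\rho}\,{\sf g}_{GH}$, or
\be\label{aH}
a_H\equiv\frac{v\,{\sf g}_{HH}}{2m_H^2}=a_W\frac{m_h^2}{2m_H^2}
-\frac{2c_\rho^2}{c_{2\rho}}(a_f-a_W)\left(1-\frac{m_h^2}{m_H^2}\right) .
\ee

We work in the 't~Hooft--Feynman gauge. We read the amplitude from the
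coefficient of $k^\mu q^\nu$, where $(q,\mu)$ belong to the $Z$ and $(k,\nu)$
to the photon. There are three classes of diagrams.

{\it Diagrams without $H^\pm$.} Their Higgs vertices are $a_W$ times those of
the SM, by Eq.~\eqref{gGH}. Their $Z$ vertices have the SM form when written in
terms of $gc_w$ and $m_Z^2/m_W^2$. They add up to $a_W$ times the $W$ loop of
Appendix~\ref{loops}.

{\it Diagrams with $H^\pm$ only.} Consider a scalar triangle in which line $i$
joins the $h$ and $Z$ vertices and the photon is attached to line $j$. After
the loop momentum is shifted, the two gauge vertices supply $-2yk^\mu$ and
$2zq^\nu$. The purely scalar loops therefore give
\be\label{tri}
\AZg=-4v\sum_{i,j}{\sf g}_{ij}\,(T^3-s_w^2)_{ji}
\int\frac{yz}{z\,m_i^2+(1-z)m_j^2-yz\,m_h^2-xz\,m_Z^2}\ .
\ee
The normalization is that of the standard result $\Agg=-\frac13a_Hf_S^\gamma$.
The term $i=j=H$ contributes
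\be
X_{HH}=\frac{a_H}{3}\left[\left(s_w^2-\tfrac12s_\rho^2\right)f_S^Z
+\left(\tfrac14-s_w^2\right)f_S^\gamma\right] .
\ee
The first term of Eq.~\eqref{aH} gives
\be\label{Xplus}
X_+=a_W\frac{m_h^2}{6m_H^2}\left[\left(s_w^2-\tfrac12s_\rho^2\right)f_S^Z
+\left(\tfrac14-s_w^2\right)f_S^\gamma\right] ,
\ee
which is positive for $s_\rho^2<2s_w^2$. For large $m_H$ the bracket tends to
$c_{2\rho}/4$, and the second term of Eq.~\eqref{aH} gives
$-\frac16c_\rho^2(a_f-a_W)$.

{\it Mixed diagrams.} These occur only in $Z\gamma$; their general form is
given in \cite{DHL}. The vertices $hGH$ and $hWH$ are proportional to $b$, and
$ZGH$ and $ZWH$ to $s_\rho$. Every mixed diagram thus carries the factor
$b\,s_\rho=c_\rho(a_f-a_W)$.

Only the $hGH$ vertex grows with $m_H^2$, so diagrams without it are suppressed
by $m_W^2/m_H^2$, up to a logarithm. The diagram with this vertex and a $W$
line is proportional to $g^{\mu\nu}$ and does not affect the coefficient of
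$k^\mu q^\nu$. What remains are the terms $(i,j)=(H,G)$ and $(G,H)$ of
Eq.~\eqref{tri}. For large $m_H$ their integrals are
\be
\int_0^1dz\,\frac{(1-z)^2}{2m_H^2}=\frac{1}{6m_H^2}\ ,\qquad
\int_0^1dz\,\frac{z(1-z)}{2m_H^2}=\frac{1}{12m_H^2}\ .
\ee
With Eqs.~\eqref{T3} and \eqref{gGH} they give
$\frac12b\,s_\rho c_\rho=\frac12c_\rho^2(a_f-a_W)$. Adding this to $X_{HH}$, we
obtain Eq.~\eqref{XH}.

\end{document}
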